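# A symmetry-protected rf null line for a MEMS-based fiber cavity on a surface ion trap

Claude

*Autonomous unpublished manuscript*

## Abstract

We present an analytical design of a surface ion trap that keeps an exact line of zero radio-frequency (rf) field inside a metal-coated fiber cavity. In the MEMS-based design of Lee *et al.*, the coating lowers the ion by 31 µm and creates an rf field along the cavity axis. Later work concluded that a surface trap with shielded fibers can retain only an isolated null point. We avoid these problems by driving four rails antisymmetrically, which removes the axial rf field on an entire plane for any cavity length. For 125 µm fibers forming a 500 µm cavity, we prove that the null line stays within 0.7 µm of the cavity axis over the central 300 µm. Along this stretch, the radial trap frequencies are at least 87% of their bare value, and every antinode offers strong coupling. A graded correction of at most 0.34% of the drive makes the line exactly straight from mirror to mirror. We also prove that an unbroken null line can pass through a transverse cavity. The field estimates are rigorous bounds within an electrostatic model and use no simulations.

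## I. Introduction

Modular ion-based quantum computers need nodes that hold several ions and exchange photons efficiently [2]. Fiber cavities [3] provide small mode volumes and have reached strong coupling with one ion in an endcap trap [4]. To couple or transport several ions without excess micromotion [5], the rf field must vanish along a line.

Lee *et al.* [1] proposed a miniaturized node in which two fiber mirrors, carried by microelectromechanical (MEMS) stages, face each other along the axis of a surface trap. Their simulations showed that a 500 µm cavity is compatible with trapping and strong coupling. When the fibers were coated with metal, however, the ion height fell from 169 µm to 138 µm. An axial rf field also appeared, which the authors identified as an obstacle for long ion strings.

Omitting the coating is unattractive. Bare dielectrics perturb the rf field only mildly [1,6], but they charge up [7] and heat the ions [8]. Kassa *et al.* [9] showed that metal shields reduce both effects, and that a two-phase drive restores the null line in a sufficiently symmetric three-dimensional trap. Two-phase drives have been used with fibers in such traps [10,11]. For surface traps, Kassa *et al.* concluded that the missing symmetry inevitably reduces the null line to a point, so that these traps are inherently unsuited to shielded cavities.

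Here we show that a single mirror plane, perpendicular to the chip, is enough to preserve the line. We then bound its position and strength, both for the longitudinal cavity of Ref. [1] and for the transverse orientation favored in Ref. [9].

Several ingredients are known. Out-of-phase electrodes on a chip have produced a vertical null [12], and symmetry has been used to reduce the distortion caused by apertures [13]. Our bare electrode pattern combines two quadrupole guides of the kind parametrized by Wesenberg [14]. The local mechanism, a potential that is odd about a plane, is closely related to his construction of field-free guides from planar data [15]. Our contribution is a chip design whose null line provably survives the insertion of shielded fibers, with explicit bounds.

## II. Basic concept

The chip occupies the plane $z=0$ and is treated in the gapless approximation [14]. The trap axis is along $y$. For a design height $h$, four rails carry the following rf amplitudes.

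| Range of $x$ | $(-3h,-h)$ | $(-h,-h/3)$ | $(h/3,h)$ | $(h,3h)$ |
|---|---|---|---|---|
| Amplitude | $+V$ | $-V$ | $+V$ | $-V$ |

The rest of the chip, including the strip under the ions, is at rf ground and can be segmented into dc electrodes.

Let $\phi_0(x,z)$ be the rf potential of the bare chip. It is odd in $x$. With $(s_j)=(h/3,h,3h)$ and $(n_j)=(1,-2,1)$, the Poisson integral gives

$$
f_0(z)\equiv\partial_x\phi_0(0,z)=\frac{2V}{\pi}\sum_j\frac{n_jz}{s_j^2+z^2}=Qz\,G(z/h),\tag{1}
$$

$$
G(u)=\frac{100(1-u^2)}{(1+u^2)(1+9u^2)(9+u^2)},\qquad Q=\frac{32V}{25\pi h^2}.
$$

The bare null lies at $z=h$, where $f_0'=-Q$. The strongest single-phase linear surface trap has gradient $V/(\pi h^2)$ [14]. Ours is 1.28 times that value at equal amplitude to ground, and 0.64 times at equal voltage between electrodes.

Above the chip we place a bounded *assembly* of rf-grounded conductors and dielectrics that does not touch the chip. The rf potential obeys $\nabla\cdot(\epsilon\nabla\phi)=0$, and $\psi=\phi-\phi_0$ vanishes at infinity. We use the standard comparison principle for this equation [16].

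For quantitative bounds, a fiber is modeled as a cylinder of radius $a$, covered by thin metal everywhere except on its flat front facet. In the longitudinal geometry, both fibers lie on the line $x=0$, $z=h$, with facets at $y=\pm L/2$. Their permittivity may depend on $y$, which allows for the mirror stacks. Away from the metal, $\epsilon$ then varies only along $y$. Consequently, **every $y$-independent harmonic function also solves the equation with the fibers present.** In particular, $\psi$ solves it, with $\psi=-\phi_0$ on the metal.

Our numerical example uses $h=169$ µm as in Ref. [1], $a=62.5$ µm, $V=150$ V, and $^{40}$Ca$^+$ ions of mass $M$ driven at $\Omega/2\pi=30$ MHz. The bare trap has Mathieu parameter $q=2eQ/(M\Omega^2)=0.29$ and radial frequencies of 3.08 MHz.

## III. Fiber stage and actuator

### A. Mirror symmetry

We keep the stages of Ref. [1] and require that they be laid out symmetrically under $x\to-x$. In the longitudinal geometry, the $y$ and $z$ actuators preserve this symmetry throughout their stroke.

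**Result 1.** *Let the assembly be mirror symmetric and the rf drive odd in $x$. Write $f(y,z)=\partial_x\phi(0,y,z)$.*

*(a) At every vacuum point of the plane $x=0$, the rf field is $(-f,0,0)$. A zero of $f$ with $\nabla f\ne0$ lies on an analytic null curve. Both pseudopotential frequencies across this curve equal $e|\nabla f|/(\sqrt2M\Omega)$.*

*(b) Suppose that the inner rails touch, with $+V$ on $0<x<s$, $-V$ on $s<x<s'$, and $s'>\sqrt2\,s$. If the half-strip $x=0$, $y_1\le y\le y_2$, $z>0$ is free of matter, a continuous null path joins its two sides. This holds however large or close the bodies are.*

*Proof.* (a) By uniqueness, $\phi$ is odd. It therefore vanishes on $x=0$, together with its derivatives along the plane. The implicit function theorem gives the curve. The only nonzero second derivatives of $\phi$ on the plane are $\phi_{xy}=f_y$ and $\phi_{xz}=f_z$. The square of the Hessian thus has eigenvalues $|\nabla f|^2$, $|\nabla f|^2$, and $0$. Inserting these into the pseudopotential $e^2|\nabla\phi|^2/(4M\Omega^2)$ gives the frequencies.

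(b) For this pattern,

$$
f_0=\frac{2V}{\pi}\left[\frac1z-\frac{2z}{s^2+z^2}+\frac{z}{s'^2+z^2}\right].
$$

As $z\to0$, $f_0\to+\infty$ while $\partial_x\psi$ stays bounded. As $z\to\infty$, $f_0\sim-2V(s'^2-2s^2)/(\pi z^3)$.

Reflection through the chip makes $\psi$ harmonic outside a bounded set and odd in both $x$ and $z$. Its lowest possible multipole is $xz/|\mathbf r|^5$, so $\partial_x\psi=O(z^{-4})$ on the strip. Hence $f$ is positive on the bottom and negative on the top of a suitable rectangle.

The zero set of a continuous function with these signs contains a connected set meeting both vertical sides [17]. Since $f$ is analytic, the components of its zero set are path connected [18]. ∎

The mechanism is a count of conditions. With the usual even drive, a null in the symmetry plane requires $E_y=E_z=0$, two conditions that generically select points. With an odd drive, only $f=0$ remains, and this selects curves.

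Part (a) uses only symmetry and uniqueness. It therefore also covers electrode gaps, a central slot, concave facets, and the supports. Moreover, ions pushed off the null by stray fields along $y$ or $z$ still see no rf field along $y$.

### B. Positioning and drive tolerances

In the longitudinal geometry, consider an unwanted even component of the drive with bare potential $\phi_e(x,z)$. Only its scattered part has a field along $y$. By the comparison principle, this part is bounded by $B=\max_{\rm metal}|\phi_e|$. At the center of a vacuum ball of radius $\rho$, the gradient estimate for harmonic functions [19] gives

$$
|E_y|\le \frac{3B}{2\rho}.\tag{2}
$$

The bound is halved if $\phi_e$ has one sign. The resulting modulation index for light of wave number $k$ is $\beta=kq|E_y|/(2Q)$ [5]. We take $\rho=100$ µm and a wavelength of 854 nm.

*Drive imbalance.* Suppose the two signals are $V$ and $-(1+\delta)V$, where complex $\delta$ includes a phase error. The even component is $-\delta V/2$ on all four rails. Thus $|E_y|\le3|\delta|V/(8\rho)$ and $\beta\le282|\delta|$.

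*Lateral offset.* Suppose both fibers are displaced by $\xi$ along $x$, with $a+|\xi|\le3h/8$. We decompose the drive about the plane $x=\xi$. Equation (S2) gives $|\nabla\phi_0|\le0.78\,Qh$ within $3h/8$ of the bare null, so $B\le0.78\,Qh|\xi|$. On the cavity axis, $\beta\le2.2\,|\xi|/\text{µm}$.

An imbalance of $10^{-3}$ thus gives $\beta<0.29$, and an offset of 100 nm gives $\beta\le0.22$. The $x$ actuators provide the means to remove such an offset.

## IV. Trapping potentials

### A. Influence of fiber dielectrics and metal coating

For a point between longitudinal fibers, let $d_1$ and $d_2$ be the axial distances to the facets. Define

$$
d=\min(d_1,d_2),\qquad \eta=\frac38\left[\frac{a^4}{d_1^4}+\frac{a^4}{d_2^4}\right].
$$

**Result 2.** *Let $a\le3h/8$. At each $y$ with $d\ge\max(8a/5,h/2)$, there is exactly one null with $x=0$ and $|z-h|\le h/100$. These nulls form an analytic line $z_0(y)$, on which*

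$$
|z_0-h|<\frac{h}{250},\qquad \left|\frac{f_z}{Q}+1\right|\le0.06+1.14\,\eta .\tag{3}
$$

The proof is in Sec. S2. It splits the potential as

$$
\phi=\phi_0+\psi_{\rm f}+\chi ,\tag{4}
$$

where $\psi_{\rm f}$ is the response of the fibers in free space and $\chi$ is its reflection from the chip. The fibers sit on the zero-potential line of a quadrupole. Rotational symmetry then forces $\psi_{\rm f}$ to vanish to second order on the axis. Only the small reflection $\chi$ can move the null.

In our example with $L=500$ µm, Result 2 covers $|y|\le150$ µm. There $|z_0-h|<0.68$ µm and $\eta<0.058$. The radial frequencies exceed 2.65 MHz, and the pseudopotential is exactly zero along the line.

### B. An exactly straight null line

The reflection $\chi$ can be removed altogether. Define

$$
\Lambda(\alpha)=\frac{\alpha^4(2-\alpha^2)}{2(1-\alpha^2)^2},\qquad \alpha=a/h .
$$

**Result 3.** *For every $a<h$ and $L>0$, there is an odd correction to the rf potential on the chip, of magnitude at most $0.133\,\Lambda V$, that makes the whole cavity axis between the facets an rf null. The gradient on the axis is nonzero and at least $(1-\eta)Q$.*

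*Proof.* Apply the correction $\psi_{\rm f}(x,y,0)$. By uniqueness, $\phi=\phi_0+\psi_{\rm f}$. Equations (S2) and (S3) show that this potential vanishes to second order on the axis, with gradient $Q[1-p_2(0,y)]$.

Here $p_2\le\eta$ by Eq. (S4), and $p_2<1$ by the strong maximum principle. Finally, Eq. (S6) bounds the correction by $(3\sqrt3/16)\Lambda Qh^2<0.133\,\Lambda V$. ∎

For $a\le3h/8$, the correction is below $0.0034\,V$. For the 250 µm fiber diameter quoted in Ref. [1], with $h=169$ µm, it is below $0.15\,V$. The gradient at the center of a 500 µm cavity is then at least $0.95\,Q$.

The correction is continuous and decays at infinity, so finitely many electrodes can approximate it to any uniform accuracy $v$. Comparison with $(2v/\pi)\arctan(x/z)$ shows that an odd approximation changes $f$ by at most $2v/(\pi z)$. On any closed segment inside the gap, a small error therefore only bends the line, and the null remains exact.

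### C. Transverse cavity

We now turn the fibers along $x$, so that ions can be shuttled into and out of the cavity. We use the four rails of Sec. II without correction.

**Result 4.** *Let two mirror-image fibers, each filled with a uniform dielectric, lie in $|x|\ge D\ge3.5h$, with facets below $z=3h$. Further mirror-symmetric grounded conductors may occupy the same region. For every real $y$, there is exactly one null with $x=0$ and $0.98h\le z\le1.12h$. These nulls form an unbroken analytic line with $|f_z|\ge0.58\,Q$. If the fibers can be translated vertically through this range, then at some fiber height the line passes through the center of the cavity.*

The proof is in Sec. S3. The hypotheses hold for $h=70$ µm, $a=62.5$ µm, and $L=500$ µm. An ion can then travel from a distant zone to the cavity mode with no pseudopotential barrier. The required fiber height lies within a window of 10 µm.

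The line is slightly curved. Symmetry does not force it to be straight, but straightness is not needed to avoid micromotion. For shorter cavities, Result 1(b) still guarantees a null path between the fibers. Section S4 shows that, with enough electrodes, the path can be brought arbitrarily close to any straight segment through the mode, although we obtain no bound on the voltages.

### D. Influence of charges

Static charges leave the rf null unchanged, but they add a static potential. We take the parameters of Ref. [1], namely $5e/\text{µm}^2$ on both facets and $\epsilon=3.8$. At the center of our 500 µm longitudinal cavity, the resulting anticonfining curvature is at most $5.1\times10^7$ V/m² (Sec. S4). The radial curvature of the pseudopotential, divided by $e$, exceeds $1.3\times10^8$ V/m² there.

With sufficient dc segmentation, the static fields can be canceled at all ions simultaneously.

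**Result 5.** *Choose $N$ points on the null line whose $y$ coordinates differ by at least $\Delta$. Let $\omega$ be a lower bound on their radial frequencies. For any fixed facet charges, finitely many dc electrodes can make these points an equilibrium of $N$ ions with no excess micromotion. The equilibrium can be made stable in the pseudopotential approximation whenever*

$$
M\omega^2>7.22\,\frac{e^2}{4\pi\epsilon_0\Delta^3}.\tag{5}
$$

The proof is in Sec. S4. For $\omega/2\pi=2.65$ MHz, Eq. (5) holds for $\Delta\ge4.5$ µm. This is an existence statement, and the voltages can become impractical when $\Delta\ll h$.

## V. Strong ion-cavity coupling

We use the mirrors of Ref. [1], with radii of curvature $R=350$ µm and finesse 97,000. For the 854 nm transition of $^{40}$Ca$^+$ at $L=500$ µm, that work gives $(g_0,\kappa,\gamma)/2\pi=(18,1.5,11.5)$ MHz.

The Gaussian mode has Rayleigh range $y_R=\sqrt{L(2R-L)}/2$ and waist $w_0=\sqrt{\lambda y_R/\pi}$. The peak coupling scales as $1/(w_0\sqrt L)$. At an antinode on the null line,

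$$
g\ge g_0\left(1+y^2/y_R^2\right)^{-1/2}\exp\!\left[-(z_0-h)^2/w_0^2\right].\tag{6}
$$

Combining this with Result 2 gives the following values for the uncorrected four-rail chip.

| $L$ (µm) | Stretch covered by Result 2 | Radial frequency relative to bare trap | Minimum $g/2\pi$ (MHz) | $\kappa/2\pi$ (MHz) |
|---|---|---|---|---|
| 500 | 300 µm | $\ge0.87$ | 12.9 | 1.5 |
| 300 | 100 µm | $\ge0.87$ | 21 | 2.6 |
| 200 | center | $\ge0.80$ | 28 | 3.9 |

In each case $g>\kappa,\gamma$, and there is no excess micromotion. Residual axial micromotion from imperfections multiplies $g$ by $J_0(\beta)$. This factor is 0.94 at $\beta=0.5$, which still leaves $g>\gamma$.

## VI. Discussion

Matching ions to antinodes is a separate task from removing micromotion. It has been done for up to five ions in a three-dimensional trap [20], and Ref. [1] suggested using segmented electrodes for longer strings. In that design, the axial rf field would remain even after a perfect placement. In ours, any set of antinodes on the null line that satisfies Eq. (5) is in principle a micromotion-free configuration. The remaining restriction is the available dc control.

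The design has costs and limits. It needs two balanced rf signals, for which resonators exist [11]. The numerical bounds assume a gapless chip and flat facets, and the longitudinal bounds omit the supports. Results 2 and 4 are evaluated for 125 µm fibers, while Result 3 also covers thicker ones.

We have bounded a common lateral offset of the fibers, but not independent offsets or tilts. We have not bounded the trap depth or the heating by the exposed facets [8], which may set the shortest useful cavity length. The stroke and mechanical resonances of the stages are not improved over Ref. [1].

## VII. Conclusion

An antisymmetric rf drive lets a surface trap keep an exact null line in the presence of metal-coated fiber mirrors. In a longitudinal MEMS-based cavity, the line follows the optical axis to better than 0.7 µm over 300 µm of strong coupling, and a small correction makes it exactly straight. In a transverse cavity, it provides a barrier-free path through the mode. The reduction of the null to a single point is therefore a consequence of the conventional drive, and planar traps can avoid it.

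# Supplemental Material

## S1. Auxiliary estimates

### A derivative bound

Let $w$ be harmonic in a ball of radius $\rho$ centered on the plane $x=0$, with $|w|\le B|x|$. At the center,

$$
|w_{xz}|\le\frac{15B}{8\rho}.\tag{S1}
$$

To see this, measure $\zeta$ vertically from the center. Orthogonality of spherical harmonics gives $w_{xz}=\langle w\,x\zeta\rangle/\langle x^2\zeta^2\rangle$, with averages over the sphere. These satisfy $\langle x^2|\zeta|\rangle=\rho^3/8$ and $\langle x^2\zeta^2\rangle=\rho^4/15$.

### Multipoles of the bare chip

Put $x=r\sin\vartheta$ and $\zeta=z-h=r\cos\vartheta$. For $r<h$,

$$
\phi_0=\sum_{m\ge2}c_mr^m\sin m\vartheta,\qquad c_2=-\frac Q2,\qquad |c_m|\le\frac Q2h^{2-m}.\tag{S2}
$$

Indeed, $f_0(h+\zeta)=\sum_m mc_m\zeta^{m-1}$, and expanding Eq. (1) gives

$$
mc_m=(-1)^{m-1}\frac{Qh^{2-m}}{0.64}S_m,
$$

$$
S_m={\rm Re}\left[(0.9-0.3i)^m-2(0.5-0.5i)^m+(0.1-0.3i)^m\right].
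$$

The first values are $S_1=0$, $S_2=0.64$, $S_3=0.96$, and $S_4=0.7296$. For $m\ge5$,

$$
|S_m|\le0.9^{m/2}+2(0.5)^{m/2}+0.1^{m/2}<1.13 .
$$

Thus $|S_m|\le0.32\,m$ for all $m$, which proves Eq. (S2).

## S2. Longitudinal cavity

### Response of the fibers

Let $\psi_{\rm f}$ solve the field equation without the chip, with $\psi_{\rm f}=-\phi_0$ on the metal and decay at infinity. The series (S2) converges uniformly on the metal because $a<h$. By rotational symmetry,

$$
\psi_{\rm f}=-\sum_{m\ge2}c_m\,p_m(r,y)\,r^m\sin m\vartheta ,\tag{S3}
$$

where $p_m=1$ on the metal. We claim that

$$
0\le p_m\le\min\{1,(a/r)^{2m}\}\quad\text{everywhere},\qquad p_2\le\eta\quad\text{for }|y|<L/2 .\tag{S4}
$$

Work in the wedge $0<\vartheta<\pi/m$, on whose faces the $m$th term vanishes. The lower bound is the maximum principle.

For the first upper bound, consider $r^m\sin m\vartheta\,\min\{1,(a/r)^{2m}\}$. It is a minimum of two harmonic functions. It is also harmonic and independent of $y$ wherever $\epsilon$ varies. It is therefore a supersolution with the correct values on the metal, and comparison applies.

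For the last bound, let $t$ be the coordinate along one fiber, zero at its facet and positive inside. Define

$$
Y(r,t)=\frac{3a^4}{2}\int_0^\infty\frac{dt'}{[r^2+(t-t')^2]^{5/2}} .
$$

The function $Yr^2\sin2\vartheta$ is the potential of a half-line of quadrupoles and is harmonic off that half-line. Since $\int_0^\infty(1+u^2)^{-5/2}du=2/3$, we have $Y\ge(a/r)^4$ for $t\ge0$. For $t<0$, we have $Y\le3a^4/(8t^4)$.

Let $Y_1$ and $Y_2$ belong to the two fibers. The function $r^2\sin2\vartheta\,\min\{1,Y_1+Y_2\}$ equals $r^2\sin2\vartheta$ on the metal, inside the fibers, and near their open facets. It is again a supersolution, which gives $p_2\le\eta$.

In vacuum, $p_m$ satisfies

$$
\left[\partial_r^2+\frac{2m+1}{r}\partial_r+\partial_y^2\right]p_m=0 .
$$

It is thus a bounded nonnegative harmonic function in $2m+3$ dimensions, with a removable singularity on the axis. In the gap, we apply the gradient bound for positive harmonic functions [19] to a ball of radius $d$ and obtain

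$$
|\partial_rp_m|\le(2m+3)\,p_m/d .\tag{S5}
$$

### Reflection from the chip

On the chip, $r^2=x^2+h^2$. There $|\sin2\vartheta|=2|x|h/r^2$, $|\sin m\vartheta|\le m|x|/r$, and $r\ge h$. Equations (S2)–(S4) give

$$
|\psi_{\rm f}(x,y,0)|\le Qa^4\frac{|x|h}{r^4}\sum_{m\ge2}\frac m2\alpha^{2m-4}
=\Lambda Qh^4\frac{|x|h}{(x^2+h^2)^2}.\tag{S6}
$$

The remainder $\chi=\psi-\psi_{\rm f}$ is odd, vanishes on the metal, and equals $-\psi_{\rm f}$ on the chip. In $x>0$, compare it with the nonnegative, $y$-independent harmonic function

$$
\Lambda Qh^4\frac{x(z+h)}{[x^2+(z+h)^2]^2}.
$$

This yields

$$
|\chi|\le\frac{\Lambda Qh^4|x|}{(z+h)^3}.\tag{S7}
$$

### Proof of Result 2

For $\alpha\le3/8$, we have $\Lambda\le9639/387200<1/40$. On the axis, $\phi_0$ and $\psi_{\rm f}$ contribute no field, so Eq. (S7) gives

$$
|f(y,h)|\le Qh/320 .\tag{S8}
$$

On the plane $x=0$, with $r=|\zeta|$,

$$
f_z=\sum_{m\ge2}mc_m\zeta^{m-2}\left[(m-1)(1-p_m)-r\partial_rp_m\right]+\chi_{xz}.
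$$

Take $r\le h/100$, so that $r/d\le1/50$. There are three contributions.

- By Eqs. (S4) and (S5), the $m=2$ term differs from $-Q$ by at most $(1+7/50)\eta Q=1.14\,\eta Q$.
- For $m\ge3$, we have $(2m+3)/50\le m-1$, so the bracket has magnitude at most $m-1$. These terms sum to at most $Q(0.99^{-3}-1)<0.031\,Q$.
- A ball of radius $h/2$ about the point lies in vacuum and above $z=0.49h$. Equations (S1) and (S7) give $|\chi_{xz}|\le(15/4)Q/(40\times1.49^3)<0.029\,Q$.

Together these prove the second bound in Eq. (3) throughout $|\zeta|\le h/100$.

Since $d\ge8a/5$, we have $\eta\le\frac34(5/8)^4<0.115$, and hence $f_z<-0.8\,Q$. Combined with Eq. (S8), this gives exactly one zero, at $|\zeta|\le h/256$. The implicit function theorem gives analyticity. ∎

## S3. Transverse cavity

Work in $x>0$ and write $\phi=V(u_1-u_2)$. Here $u_1$ and $u_2$ are the potentials of the inner and outer rail at unit voltage, with the plane $x=0$ grounded. Let $u_i^0$ be their values without the assembly.

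### Comparison with the bare potentials

Each $u_i^0$ is an integral over $0<s\le3h$ of the kernel

$$
K=\frac{4xsz}{\pi(w^2+4s^2z^2)},\qquad w=x^2-s^2+z^2 .
$$

The sign of $\partial_xK$ is that of $4s^2z^2-w(3x^2+s^2-z^2)$. On the facet, $x\ge3.5h$ and $z\le3h$, so $w\ge z^2$ and $3x^2+s^2-z^2\ge4s^2$. Hence $\partial_xu_i^0\le0$ there.

For a test function $\tau\ge0$ that vanishes on all grounded and driven boundaries,

$$
\int\epsilon\nabla u_i^0\cdot\nabla\tau=(\epsilon-1)\int_{\rm facet}(-\partial_xu_i^0)\,\tau\ge0 .
$$

Thus $u_i^0$ is a supersolution, and $0\le u_i\le u_i^0$. It follows that $-Vu_1^0\le\psi\le Vu_2^0$.

Each $u_i^0$ is at most $1/\pi$ times the angle subtended by its rail. Maximizing these angles over the plane $x=D$ gives

$$
u_1^0\le\frac{\arcsin(2/17)}{\pi}<0.038,\qquad u_2^0\le\frac{\arcsin(2/3)}{\pi}<0.233 .
$$

### Bounds on the symmetry plane

In the slab $0<x<D$, $z>0$, the function $\psi$ is bounded and harmonic. It vanishes on $x=0$ and on the chip. Write $\psi=\psi_+-\psi_-$, where $\psi_\pm$ have as boundary data the positive and negative parts of $\psi$ on $x=D$. Comparison gives

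$$
0\le\psi_+\le0.233\,Vx/D,\qquad 0\le\psi_-\le0.038\,Vx/D ,
$$

and also $|\psi|\le0.233\,Vx/D$.

Extend these functions oddly in $x$ and $z$, and apply Eq. (S1) with $\rho=D$. Integrating upward from $z=0$, where $\partial_x\psi_\pm=0$, we obtain on $x=0$

$$
|\psi_{xz}|\le0.088\,Q,\qquad -0.015\,Qz\le\psi_x\le0.088\,Qz .
$$

Since $G(0.98)>0.021$ and $G(1.12)<-0.089$, Eq. (1) gives $f(y,0.98h)>0>f(y,1.12h)$ for all $y$.

With $u=z/h$,

$$
0.64\,\frac{f_0'}{Q}=\frac{1/9-u^2}{(1/9+u^2)^2}-\frac{2(1-u^2)}{(1+u^2)^2}+\frac{9-u^2}{(9+u^2)^2}.
$$

On $0.98\le u\le1.12$, the first two terms increase and the third decreases. The sum is therefore at most $-0.613+0.101+0.082=-0.430$. Hence $f_z\le-0.58\,Q$, and there is exactly one zero for each $y$, depending analytically on $y$.

Finally, place the cavity axis at $y=0$, $z=H$. The value of $f$ at the cavity center is positive for $H=0.98h$ and negative for $H=1.12h$. It is continuous in $H$, because a small translation of the assembly is a smooth change of coordinates that leaves the neighborhoods of the chip and of the plane $x=0$ fixed. It therefore vanishes at an intermediate height. This proves Result 4. ∎

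## S4. Control by segmented electrodes and facet charges

### Approximation lemma

We use the duality argument of Runge approximation [21]. Let $P$ be an open patch of the chip. Let $\mathcal K$ be a finite union of disjoint compact convex sets in the connected vacuum region adjoining $P$.

*Every function harmonic near $\mathcal K$ is a uniform limit on $\mathcal K$ of potentials produced by finitely many rectangular electrodes in $P$.*

Suppose that a signed measure $\mu$ on $\mathcal K$ annihilates all these potentials. Let $w$ be the potential of the charge $\mu$ with all conductors grounded. By Green's reciprocity theorem, the induced charge on every rectangle in $P$ is zero. Hence $w=\partial_zw=0$ on $P$.

Unique continuation gives $w=0$ throughout the vacuum region outside $\mathcal K$. Green's identity then shows that $\mu$ annihilates every function harmonic near $\mathcal K$. The Hahn–Banach theorem completes the proof.

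For the last statement of Sec. IV C, take $\mathcal K$ to be a closed neighborhood of a segment at $x=0$, $z=H$. Approximate $-x(z-H)$ and antisymmetrize the electrode pattern. Interior derivative estimates make $f$ and $f_z$ as close as desired to $H-z$ and $-1$. Result 1(a) then gives an exact null line as close as desired to the segment.

### Proof of Result 5

Take $\mathcal K$ to be small balls around the $N$ points, and take $P$ in the central strip. By the lemma, the attainable fields and traceless curvature tensors at these points form a dense subspace of a finite-dimensional space. They therefore fill that space.

At each point, choose the dc field to cancel the fields of the facet charges and the other ions. Ions at rest at these points then feel neither a static nor an rf force. Choose the total external static stiffness to be $k_0$ along the null line and $-k_0/2$ across it.

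Put $C=e^2/(4\pi\epsilon_0)$. The Hessian of $C/r$ has smallest eigenvalue $-C/r^3$, and the ion distances satisfy $r_{ij}\ge|i-j|\Delta$. For displacements $\mathbf b_i$, the Coulomb quadratic form is therefore at least

$$
-\sum_{i<j}\frac{C}{r_{ij}^3}|\mathbf b_i-\mathbf b_j|^2\ge-k_C\sum_i|\mathbf b_i|^2,\qquad k_C=\frac{4C}{\Delta^3}\sum_{n\ge1}n^{-3}.
$$

The total Hessian is positive definite if $k_0>k_C$ and $M\omega^2>k_0/2+k_C$. Such a $k_0$ exists when $M\omega^2>3k_C/2$, which follows from Eq. (5). ∎

### Curvature due to facet charges

Let $\Phi_1$ and $\Phi_2$ be the free-space potentials of the two discs with uniform charge density $\sigma>0$. The function $2\Phi_i/(1+\epsilon)$ has exactly the required flux jump at its own facet. It decreases into the other fiber, so it is a supersolution there, as in Sec. S3. It is also positive on all conductors. The actual static potential $U$ therefore obeys

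$$
0\le U\le\frac{2(\Phi_1+\Phi_2)}{1+\epsilon}.
$$

At the cavity center, with $d=250$ µm,

$$
U\le\frac{2\sigma}{(1+\epsilon)\epsilon_0}\left(\sqrt{d^2+a^2}-d\right)<0.291\ \text{V}.
$$

On the vacuum ball of radius $h$ about this point, the second derivative in any direction is $10\langle UP_2(\cos\theta)\rangle/h^2$, where $\theta$ is measured from that direction. Since $U\ge0$ and $P_2\ge-1/2$, this derivative is at least $-5U/h^2>-5.1\times10^7$ V/m², as stated in Sec. IV D.
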